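\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Reverse Martingales for Div-Grad Operators]{Reverse Martingales for Divergence-Type Jacobi Operators Driven by the Doubling Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

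\begin{abstract}
We give a short, self-contained proof of the small-energy theorems of Li, Wang and Zhang for divergence-gradient Jacobi operators generated by the doubling map. When the Pr\"ufer recursion is solved from right to left, it is exactly adapted to the decreasing filtration of the map. A summation by parts then writes the complex logarithm of the solution as an explicit drift, one martingale, and a uniformly small error. This gives at once the asymptotics of the integrated density of states and of the Lyapunov exponent, and the large-deviation estimate, all without logarithmic losses. H\"older continuity follows with an exponent independent of the energy. Anderson localization follows from an estimate on the spectral measure that uses large deviations only at fixed energy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

Let \(\T=\R/\Z\), and let \(a:\T\to(0,\infty)\) be H\"older continuous of some order \(\alpha\in(0,1]\). Every positive \(C^1\) function qualifies. For a function \(f\) on \(\T\), we write \(f_n=f(2^nx)\). The subject of this paper is the divergence-gradient (div-grad) operator \(H=H(x)\) on \(\ell^2(\Z_{\ge0})\),
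\begin{equation}\label{eqn:H}
(Hu)_n=-a_{n+1}u_{n+1}+(a_n+a_{n+1})u_n-a_nu_{n-1},\qquad u_{-1}=0 .
\end{equation}
The symbols \(\P\) and \(\E\) refer to Lebesgue measure in \(x\).

For independent coefficients, the small-energy analysis of such chains goes back to Matsuda--Ishii \cite{MI} and Pastur--Figotin \cite{PF}; see also \cite{LWZ0}. For Schr\"odinger operators with a weak potential sampled along the doubling map, Chulaevsky--Spencer \cite{CS} found the leading term of the Lyapunov exponent, and Bourgain--Schlag \cite{BS} proved large deviations and localization. Sadel--Schulz-Baldes \cite{SS} extended the perturbative formula to the band edges, which is the regime that corresponds to \eqref{eqn:H}. Avila--Damanik--Zhang \cite{ADZ} obtained large deviations and localization for Schr\"odinger operators over more general hyperbolic systems.

The operator \eqref{eqn:H} was recently studied, for \(a\in C^1(\T)\), by Li--Wang--Zhang \cite{LWZ}. Their central results are an expansion of the Lyapunov exponent and a large-deviation estimate as \(E\to0^+\), from which they deduce H\"older continuity and localization. We reprove all of their main small-energy theorems, \cite[Theorems 1.2--1.6]{LWZ}, by a shorter route and with stronger conclusions. Their description of the essential spectrum \cite[Theorem 1.1]{LWZ} is a separate application of gap labeling, which we neither use nor reprove.

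Let \(H_J\) be the restriction of \(H\) to an interval \(J\), and let \(H_N=H_{[0,N-1]}\). The \emph{integrated density of states} (IDS) \(\cN(E)\) is the almost sure limit of \(N^{-1}\) times the number of eigenvalues of \(H_N\) in \((-\infty,E]\). The transfer matrices and the \emph{Lyapunov exponent} are
\[
T_N^E=A^E_{N-1}\cdots A^E_0,\qquad
A_j^E=\frac1{a_j}\begin{pmatrix}a_{j+1}+a_j-E&-a_j^2\\1&0\end{pmatrix},\qquad
L(E)=\lim_{N\to\infty}\frac1N\,\E\log\|T_N^E\| .
\]
Thus \(T_N^E\in SL(2,\R)\) maps \((a_0u_0,u_{-1})\) to \((a_Nu_N,u_{N-1})\) for every solution of the difference equation \(Hu=Eu\), whatever the value of \(u_{-1}\). Set
\begin{equation}\label{eqn:ca}
\kappa=\big(\E[a^{-1}]\big)^{-1},\qquad q=\kappa^{-1}-a^{-1},\qquad
c_a=\frac\kappa8\Big(\E[q^2]+2\sum_{s\ge1}\E\big[q(x)q(2^sx)\big]\Big).
\end{equation}

The first result describes the bottom of the spectrum.

\begin{theorem}\label{thm:asymp}
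One has \(c_a\ge0\) and, as \(E\to0^+\),
\[
\cN(E)=\frac{\sqrt E}{\pi\sqrt\kappa}+\cO(E^{3/2}),\qquad L(E)=c_aE+\cO(E^{3/2}).
\]
\end{theorem}

\begin{remark}
The remainders in \cite[Theorems 1.2 and 1.3]{LWZ} are \(\cO(E|\log E|)\) and \(\cO(E^{3/2}|\log E|^2)\), respectively.
\end{remark}

The second result controls the fluctuations at finite scale.

\begin{theorem}\label{thm:ldt}
There are \(c,C_0,E_0>0\), depending only on \(a\), such that
\begin{equation}\label{eqn:ldt}
\P\Big(\Big|\frac1N\log\|T_N^E\|-c_aE\Big|>\delta E\Big)\le4\exp(-c\,\delta^2EN)
\end{equation}
whenever \(0<E\le E_0\), \(\delta\ge C_0\sqrt E\), and \(N\ge C_0|\log E|/(\delta E)\).
\end{theorem}

\begin{remark}
Let \(c_a>0\) and \(\varepsilon>0\), and take \(\delta=\varepsilon c_a\). For \(E<E_0(\varepsilon)\) and \(N\ge N_0(E,\varepsilon)\), the right side of \eqref{eqn:ldt} is at most \(\exp(-c'\varepsilon^2EN)\). This is \cite[Theorem 1.4]{LWZ}, with the rate \(E/|\log E|^3\) improved to \(E\).
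\end{remark}

The remaining two results assume the nondegeneracy condition \(c_a>0\).

\begin{theorem}\label{thm:holder}
If \(c_a>0\), there are \(E_0>0\) and \(\tau\in(0,1)\) such that, for every compact interval \(I\subset(0,E_0]\),
\[
|L(E)-L(E')|+|\cN(E)-\cN(E')|\le C_I|E-E'|^\tau,\qquad E,E'\in I .
\]
\end{theorem}

\begin{remark}
The exponent in \cite[Theorem 1.5]{LWZ} tends to zero with \(E\). Theorem~\ref{thm:holder} answers the question in \cite[Remark 7.1]{LWZ} of whether it can be chosen uniformly. For exponents that are uniform at weak independent disorder, see \cite{B,HV}.
\end{remark}

\begin{theorem}\label{thm:AL}
If \(c_a>0\), there is \(E_0>0\) such that, for a.e.\ \(x\), the spectrum of \(H(x)\) in \([0,E_0]\) is pure point and every eigenfunction with eigenvalue in \([0,E_0]\) decays exponentially. Moreover, for every compact interval \(I\subset(0,E_0]\),
\begin{equation}\label{eqn:dyn}
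\E\Big[\sup_{t\in\R}\big|\langle\delta_k,e^{-itH}\chi_I(H)\delta_0\rangle\big|\Big]\le C_Ie^{-c_Ik},\qquad k\ge0 .
\end{equation}
\end{theorem}

We now explain where the simplification comes from. In \cite{CS,BS,LWZ} the Pr\"ufer phase is iterated from left to right, so the phase at site \(n\) depends on every binary digit of \(x\). To separate it from \(a_n\), one delays the phase by about \(|\log E|\) steps and bounds its \(x\)-derivative. For large deviations, one also approximates by dyadic step functions and splits each sum into residue classes. We iterate from right to left instead, which is allowed because \(\|T^{-1}\|=\|T\|\) in \(SL(2,\R)\). The phase at site \(n\) is then a function of \(2^nx\), and none of these steps is needed. Gordin's decomposition \cite{G} produces both the martingale and the series in \eqref{eqn:ca}.

Several ingredients are borrowed. The Pr\"ufer variables and the telescoping of oscillatory sums come from \cite{PF,CS}, and the average over the starting phase is used as in \cite{SS}. Martingale bounds for the amplitude appear in \cite{BS} and, together with negative moments, in the work of Ajanki--Huveneers \cite{AH} on independent masses. A reduction to cocycles that depend on only one half of a symbolic sequence is also used in \cite{ADZ}. Our proof of Theorem~\ref{thm:holder} is Le Page's contraction argument \cite{LP}. It replaces the Avalanche Principle and the Thouless formula.

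For Theorem~\ref{thm:AL} we keep from \cite{BS} the idea of freezing the first digits of \(x\), but apply it to the spectral measure rather than to individual eigenvalues. This replaces the uniform transfer-matrix bounds, the elimination of double resonances and the iterated resolvent expansion of \cite[Appendix C]{LWZ}. Related work for independent potentials includes the short localization proof \cite{JZ}, the bounds in expectation of \cite{GZ}, and the passage from fixed-energy estimates to localization in \cite{Ch}.

No result of \cite{LWZ} is used. Beyond basic spectral theory of Jacobi matrices, we quote only Sturm's theorems and Hoeffding's lemma, and we state them where they are applied. The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prufer} sets up the backward recursion and the summation by parts.
\item Section~\ref{sec:asymp} proves the main expansion, Proposition~\ref{prop:main}, and Theorem~\ref{thm:asymp}.
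\item Section~\ref{sec:ldt} proves Theorem~\ref{thm:ldt}.
\item Section~\ref{sec:app} proves Theorems~\ref{thm:holder} and~\ref{thm:AL}.
\end{itemize}
We always assume \(0<E\le E_0\), where \(E_0<1/e\) is small in terms of \(a\). Positive constants \(c,C\) and the constants in \(\cO(\cdot)\) depend only on \(a\), except in Section~\ref{sec:app}, where they may also depend on \(I\).

\section{Modified Pr\"ufer Variables}\label{sec:prufer}

\subsection{The backward recursion}
Define \(\eta\in(0,\pi/4)\), \(\lambda\) and \(\mu\) by
\[
2-2\cos\eta=\frac E\kappa,\qquad \lambda=\frac{E}{2\sin\eta},\qquad \mu=e^{-2i\eta}.
\]
Then
\begin{equation}\label{eqn:param}
\eta=\sqrt{E/\kappa}+\cO(E^{3/2}),\qquad \lambda^2=\frac{\kappa E}4+\cO(E^2),\qquad c\lambda\le|\mu^k-1|\le C\lambda\quad(k=1,2).
\end{equation}
Let \((u_n)_{n\ge-1}\) be a real solution of \(Hu=Eu\), with no boundary condition imposed. The equation can be written as
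\begin{equation}\label{eqn:uv}
v_n=a_n(u_n-u_{n-1}),\qquad v_{n+1}=v_n-Eu_n .
\end{equation}
We encode the solution in the complex number
\[
z_n=Eu_{n-1}+(1-e^{-i\eta})v_n .
\]
By \eqref{eqn:uv}, \(e^{i\eta}z_{n+1}=Eu_n+(e^{i\eta}-1)v_n\). Hence \(z_n\) and \(e^{i\eta}z_{n+1}\) both have imaginary part \(v_n\sin\eta\), and \(z_n-e^{i\eta}z_{n+1}=Eq_nv_n\). That is,
\begin{equation}\label{eqn:Phi}
z_n=\Phi_n^Ez_{n+1},\qquad \Phi_n^Ez:=e^{i\eta}z+2\lambda q_n\im(e^{i\eta}z).
\end{equation}
As a real-linear map of \(\C=\R^2\), \(\Phi_n^E\) is a rotation followed by a horizontal shear, so it has determinant one.

The map \(W_n:(a_nu_n,u_{n-1})\mapsto z_n\) satisfies \(\|W_n\|\le C\) and \(|\det W_n|=E\sin\eta\), so \(\|W_n^{-1}\|\le CE^{-3/2}\). Since \(M_N:=\Phi_0^E\cdots\Phi_{N-1}^E=W_0(T_N^E)^{-1}W_N^{-1}\), we get
\begin{equation}\label{eqn:MT}
\log\|M_N\|=\log\|T_N^E\|+\cO(|\log E|).
\end{equation}

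From now on we prescribe the \emph{terminal} value \(z_N\ne0\) and obtain \(z_{N-1},\dots,z_0\) from \eqref{eqn:Phi}. Put
\[
\zeta_n=\mu\,\overline{z_n}/z_n,\qquad t_n=-i\lambda q_n(1-\zeta_{n+1}),
\]
so that \(|\zeta_n|=1\) and \(|t_n|\le C\lambda\le1/2\). For \(w=e^{i\eta}z_{n+1}\) we have \(\overline w=\zeta_{n+1}w\), and therefore \(2\lambda q_n\im w=t_nw\). This number is real, so \eqref{eqn:Phi} and its complex conjugate give
\begin{equation}\label{eqn:rec}
z_n=e^{i\eta}(1+t_n)z_{n+1},\qquad \zeta_n=\mu\,\frac{\zeta_{n+1}+t_n}{1+t_n}.
\end{equation}
Expanding the second formula, we find for \(k=1,2\) that
\begin{equation}\label{eqn:phase}
\zeta_n^k-\zeta_{n+1}^k=(\mu^k-1)\zeta_{n+1}^k-ik\lambda q_n\zeta_{n+1}^{k-1}(1-\zeta_{n+1})^2+\cO(\lambda^2).
\end{equation}
In particular \(\zeta_n-\zeta_{n+1}=\cO(\lambda)\). By the first formula in \eqref{eqn:rec}, the sum
\begin{equation}\label{eqn:Z}
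Z_N=\sum_{n=0}^{N-1}\big(i\eta+\log(1+t_n)\big),
\end{equation}
formed with the principal branch, is a logarithm of \(z_0/z_N\). It encodes both the Lyapunov exponent and the IDS.

\begin{lemma}\label{lem:LN}
With the terminal value \(z_N=e^{i\theta}\),
\[
L(E)+i\pi\cN(E)=\lim_{N\to\infty}\frac1N\int_0^{2\pi}\E[Z_N]\,\frac{d\theta}{2\pi}.
\]
\end{lemma}

\begin{proof}
We have \(\re Z_N=\log|M_Ne^{i\theta}|\), and \(\|M_N\|\,|\cos(\theta-\theta_*)|\le|M_Ne^{i\theta}|\le\|M_N\|\) for some \(\theta_*\). The \(\theta\)-average of \(\re Z_N\) is thus \(\log\|M_N\|+\cO(1)\), and \eqref{eqn:MT} gives the real part.

For the imaginary part, define arguments of \(z_n\) by \(\theta_N=\theta\) and \(\theta_n=\theta_{n+1}+\eta+\im\log(1+t_n)\). The segment from \(e^{i\eta}z_{n+1}\) to \(z_n\) is horizontal and avoids \(0\). So \(\theta_{n+1}+\eta\) and \(\theta_n\) either equal the same multiple of \(\pi\) or lie strictly between the same two consecutive multiples. Since \(0<\eta<\pi\) and \(v_n\) has the sign of \(\sin\theta_n\), the sequence \(v_0,\dots,v_N\) changes sign
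\[
(\theta_0-\theta_N)/\pi+\cO(1)=\im Z_N/\pi+\cO(1)
\]
times, zeros being ignored. Passing from a finite sequence to its differences loses at most one sign change. By the two identities in \eqref{eqn:uv}, \(u_0,\dots,u_N\) therefore has the same number of sign changes up to \(\cO(1)\).

Sturm's oscillation and separation theorems \cite[Chapter 4]{T} say that, for any nonzero real solution, this number differs by at most an absolute constant from the number of eigenvalues of \(H_N\) in \((-\infty,E]\). Divide by \(N\) and integrate.
\end{proof}

\subsection{Reverse martingales}
Let \(\cF_n\) be the \(\sigma\)-algebra generated by \(x\mapsto2^nx\), so that \(\cF_0\supset\cF_1\supset\cdots\). If \(z_N\) is \(\cF_N\)-measurable, then by \eqref{eqn:Phi} \emph{the variables \(z_n\) and \(\zeta_n\) are \(\cF_n\)-measurable}. This is the reason for reversing the recursion.

The transfer operator \(Pf(x)=\frac12\big(f(\frac x2)+f(\frac{x+1}2)\big)\) satisfies
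\[
\E[f_n\mid\cF_{n+1}]=(Pf)_{n+1},\qquad \E[f\,g_s]=\E[(P^sf)\,g].
\]
It preserves the mean and contracts the \(C^\alpha\) seminorm by the factor \(2^{-\alpha}\). For \(f\in C^\alpha(\T)\), the series
\[
\widehat f=\sum_{s\ge1}P^s\big(f-\E[f]\big)
\]
therefore converges in \(C^\alpha\), and \(\E[\widehat f\,]=0\). Since \(\E[q]=0\), the series in \eqref{eqn:ca} converges and
\begin{equation}\label{eqn:ca2}
c_a=\frac\kappa8\big(\E[q^2]+2\,\E[q\widehat q\,]\big).
\end{equation}

\begin{lemma}\label{lem:parts}
Let \(f\in C^\alpha(\T)\) and \(d(x)=f(x)-\E[f]+\widehat f(x)-\widehat f(2x)\). Then \(\E[d_n\mid\cF_{n+1}]=0\), and for any \(\psi_0,\dots,\psi_N\),
\[
\sum_{n=0}^{N-1}\big(f_n-\E[f]\big)\psi_{n+1}
=\sum_{n=0}^{N-1}d_n\psi_{n+1}+\sum_{n=0}^{N-1}\widehat f_n\,(\psi_n-\psi_{n+1})+\widehat f_N\psi_N-\widehat f_0\psi_0 .
\]
\end{lemma}

\begin{proof}
We have \(Pd=P(f-\E[f])+P\widehat f-\widehat f=0\). For the identity, substitute \(f_n-\E[f]=d_n+\widehat f_{n+1}-\widehat f_n\) and shift the index in \(\sum\widehat f_{n+1}\psi_{n+1}\).
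\end{proof}

\section{Asymptotics of the IDS and the Lyapunov Exponent}\label{sec:asymp}

All four theorems rest on the following expansion.

\begin{proposition}\label{prop:main}
There is \(K=K(a)\) such that, for \(0<E\le E_0\), \(N\ge1\) and every \(\cF_N\)-measurable terminal value \(z_N\neq0\),
\[
Z_N=N\big(c_aE+i\sqrt{E/\kappa}\,\big)+\sum_{n=0}^{N-1}D_n+R,
\]
where \(D_n\) is \(\cF_n\)-measurable and
\begin{equation}\label{eqn:DR}
\E[D_n\mid\cF_{n+1}]=0,\qquad |D_n|\le K\sqrt E,\qquad |R|\le K(1+NE^{3/2}).
\end{equation}
\end{proposition}

\begin{proof}
All sums run over \(0\le n<N\). Write \(X\simeq Y\) if \(X-Y=\sum D_n+R\), with \(D_n\) and \(R\) as in the statement for some \(K=K(a)\). Such relations may be added, and multiplied by bounded deterministic factors. Terms of size \(\cO(1+N\lambda^3)\) may be dropped.

Below, \(f\) is one of \(q,q^2,\widehat q,q\widehat q\), and \(\varphi\) is one of finitely many fixed polynomials. Apply Lemma~\ref{lem:parts} with \(\psi_n=\lambda\varphi(\zeta_n)\). Since \(\psi_{n+1}\) is \(\cF_{n+1}\)-measurable, the terms \(d_n\psi_{n+1}\) are admissible increments \(D_n\). Hence
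\begin{equation}\label{eqn:parts}
\lambda\sum\big(f_n-\E[f]\big)\varphi(\zeta_{n+1})\simeq\lambda\sum\widehat f_n\big(\varphi(\zeta_n)-\varphi(\zeta_{n+1})\big).
\end{equation}

\medskip
\noindent\(\bullet\) {\bf Averaging the coefficient.}
The right side of \eqref{eqn:parts} is \(\cO(N\lambda^2)\). Multiplying by \(\lambda\) gives
\begin{equation}\label{eqn:ave1}
\lambda^2\sum f_n\,\varphi(\zeta_{n+1})\simeq\lambda^2\,\E[f]\sum\varphi(\zeta_{n+1}).
\end{equation}

\medskip
\noindent\(\bullet\) {\bf Averaging the phase.}
Multiply \eqref{eqn:phase} by \(\lambda\) and sum over \(n\). The left side telescopes to \(\cO(\lambda)\). The sum containing \(q_n\) is \(\simeq0\) by \eqref{eqn:ave1}, because \(\E[q]=0\). What remains is \(\lambda(\mu^k-1)\sum\zeta_{n+1}^k\simeq0\). By \eqref{eqn:param} the factor \(\lambda/(\mu^k-1)\) is bounded, so \(\lambda^2\sum\zeta_{n+1}^k\simeq0\) for \(k=1,2\). Together with \eqref{eqn:ave1}, this shows
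\begin{equation}\label{eqn:ave2}
\lambda^2\sum f_n\,\varphi(\zeta_{n+1})\simeq N\lambda^2\,\E[f]\,\varphi(0)\qquad\text{if }\deg\varphi\le2 .
\end{equation}

\medskip
\noindent\(\bullet\) {\bf Expanding the logarithm.}
We have \(\log(1+t_n)=t_n-\frac12t_n^2+\cO(\lambda^3)\). By \eqref{eqn:ave2},
\[
-\frac12\sum t_n^2=\frac{\lambda^2}2\sum q_n^2(1-\zeta_{n+1})^2\simeq\frac{N\lambda^2}2\,\E[q^2].
\]
For the linear term we use, in turn, \eqref{eqn:parts}, \eqref{eqn:phase} with \(k=1\), and \eqref{eqn:ave2}:
\begin{align*}
\sum t_n=-i\lambda\sum q_n(1-\zeta_{n+1})
&\simeq i\lambda\sum\widehat q_n(\zeta_n-\zeta_{n+1})\\
&\simeq \frac{i(\mu-1)}{\lambda}\,\lambda^2\sum\widehat q_n\zeta_{n+1}+\lambda^2\sum q_n\widehat q_n(1-\zeta_{n+1})^2\\
&\simeq N\lambda^2\,\E[q\widehat q\,].
\end{align*}
Thus \(Z_N\simeq iN\eta+\frac12N\lambda^2\big(\E[q^2]+2\,\E[q\widehat q\,]\big)\). Now insert \eqref{eqn:param} and \eqref{eqn:ca2}.
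\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Since \(\E[D_n]=0\), Lemma~\ref{lem:LN} and Proposition~\ref{prop:main} give
\[
L(E)+i\pi\cN(E)=c_aE+i\sqrt{E/\kappa}+\cO(E^{3/2}).
\]
As \(L\ge0\), this also forces \(c_a\ge0\).
\end{proof}

\section{Large Deviation Estimates}\label{sec:ldt}

Hoeffding's lemma \cite{Ho,Az} states that \(\E[e^{sX}\mid\mathcal G]\le e^{s^2b^2/2}\) for all \(s\in\R\) if \(X\) is real, \(|X|\le b\) and \(\E[X\mid\mathcal G]=0\). Let \(S=\re\sum_{n<N}D_n\), with \(D_n\) from Proposition~\ref{prop:main}. Conditioning successively on \(\cF_1,\dots,\cF_N\), and then using Markov's inequality, we obtain
\begin{equation}\label{eqn:azuma}
\E[e^{sS}]\le e^{s^2K^2EN/2}\quad(s\in\R),\qquad \P(|S|>y)\le2e^{-y^2/(2K^2EN)}\quad(y>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ldt}]
Let \(S'\) and \(S''\) be the sums \(S\) for the terminal values \(1\) and \(i\). The norm \(\|M_N\|\) is within a factor \(\sqrt2\) of \(\max\{|M_N1|,|M_Ni|\}\). By \eqref{eqn:MT} and Proposition~\ref{prop:main},
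\[
\big|\log\|T_N^E\|-c_aEN\big|\le\max\{|S'|,|S''|\}+C\big(|\log E|+NE^{3/2}\big).
\]
If \(C_0\) is large, the hypotheses on \(\delta\) and \(N\) make the last term at most \(\delta EN/2\). Then \eqref{eqn:azuma} with \(y=\delta EN/2\) gives \eqref{eqn:ldt}, with \(c=1/(8K^2)\).
\end{proof}

The same bound controls a negative moment whose order does not depend on \(E\).

\begin{lemma}\label{lem:neg}
Let \(c_a>0\), \(\tau=\min\{1/2,\,c_a/(4K^2)\}\) and \(K\sqrt{E_0}\le c_a/4\). For \(0\le n\le j\) and every \(\cF_j\)-measurable \(\xi\ne0\),
\[
\E\bigg[\bigg(\frac{|\xi|}{|\Phi_n^E\cdots\Phi_{j-1}^E\xi|}\bigg)^{2\tau}\bigg]\le Ce^{-\tau c_aE(j-n)} .
\]
\end{lemma}

\begin{proof}
The case \(j=n\) is trivial. Otherwise, by invariance of Lebesgue measure, we may take \(n=0\) and \(j=N\). The left side is then \(\E[e^{-2\tau\re Z_N}]\) with \(z_N=\xi\). By Proposition~\ref{prop:main} and \eqref{eqn:azuma}, it is at most
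\[
\exp\Big(2\tau K+\tau EN\big(-2c_a+2K\sqrt E+2\tau K^2\big)\Big)\le e^{2\tau K}e^{-\tau c_aEN}.\qedhere
\]
\end{proof}

\section{Applications of the Large-Deviation Estimate}\label{sec:app}

In this section \(c_a>0\), and \(I\subset(0,E_0]\) is a fixed compact interval of positive length.

\subsection{H\"older regularity of the Lyapunov exponent and the IDS}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Take \(\tau\) from Lemma~\ref{lem:neg}. We measure the distance between the directions of \(\xi,\xi'\in\C\setminus\{0\}\) by
\[
\Delta(\xi,\xi')=\big|\overline\xi/\xi-\overline{\xi'}/\xi'\big|=\frac{2|\im(\overline\xi\xi')|}{|\xi|\,|\xi'|}\le2 .
\]
A real-linear map \(M\) of determinant one preserves \(\im(\overline\xi\xi')\), so
\begin{equation}\label{eqn:contract}
\Delta(M\xi,M\xi')=\Delta(\xi,\xi')\,\frac{|\xi|}{|M\xi|}\,\frac{|\xi'|}{|M\xi'|}.
\end{equation}
Let \(z_n\) and \(z_n'\) solve \eqref{eqn:Phi} at energies \(E,E'\in I\), with the same terminal value \(e^{i\theta}\). Fix \(n\), and change the energy one site at a time by setting
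\[
y_j=\Phi_n^E\cdots\Phi_{j-1}^Ez_j',\qquad n\le j\le N .
\]
Then \(y_n=z_n'\) and \(y_N=z_n\). The points \(y_j\) and \(y_{j+1}\) are the images under \(\Phi_n^E\cdots\Phi_{j-1}^E\) of
\[
\xi=\Phi_j^{E'}z'_{j+1}\qquad\text{and}\qquad\xi'=\Phi_j^Ez'_{j+1}.
\]
Both are \(\cF_j\)-measurable. Also \(\Delta(\xi,\xi')\le C|E-E'|\), because \(\Phi_j^E\) is Lipschitz in \(E\in I\) and has a bounded inverse. By \eqref{eqn:contract}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:neg},
\[
\E\big[\Delta(z_n,z_n')^\tau\big]\le\sum_{j=n}^{N-1}\E\big[\Delta(y_j,y_{j+1})^\tau\big]\le C|E-E'|^\tau\sum_{j\ge n}e^{-c(j-n)}\le C|E-E'|^\tau .
\]
The \(n\)-th terms of \eqref{eqn:Z} at the two energies differ by at most \(C|E-E'|+C\Delta(z_{n+1},z'_{n+1})\), and \(\Delta\le2\Delta^\tau\). Hence \(\E|Z_N(E)-Z_N(E')|\le CN|E-E'|^\tau\), uniformly in \(\theta\). Lemma~\ref{lem:LN} finishes the proof.
\end{proof}

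\subsection{Anderson localization}
Let \(\nu_x\) be the spectral measure of \(H(x)\) and \(\delta_0\); it depends weakly continuously on \(x\). Let \(p_k(E)\) solve \(Hp=Ep\) with \(p_{-1}=0\) and \(p_0=1\). Then \(\delta_k=p_k(H)\delta_0\), so \(\delta_0\) is cyclic and \(\int p_k^2\,d\nu_x=1\). Our aim is the estimate
\begin{equation}\label{eqn:corr}
\E\int_I|p_k|\,d\nu_x\le Ce^{-ck}.
\end{equation}

We start with a deterministic inequality that bounds a solution at one site by its values on both sides.

\begin{lemma}\label{lem:three}
For \(A,B\in SL(2,\R)\) and \(U\in\R^2\),
\[
\|BA\|\,|U|\le\|A\|\,|BU|+\|B\|\,|A^{-1}U| .
\]
\end{lemma}

\begin{proof}
Choose unit vectors \(y,y'\) with \(\det(BAy,y')=\|BA\|\). In the identity
\[
\det(\xi,\xi')\,U=\det(U,\xi')\,\xi+\det(\xi,U)\,\xi',
\]
take \(\xi=Ay\) and \(\xi'=B^{-1}y'\). The three determinants are \(\|BA\|\), \(\det(BU,y')\) and \(\det(y,A^{-1}U)\). Finally, \(|\xi|\le\|A\|\) and \(|\xi'|\le\|B\|\).
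\end{proof}

Accordingly, we define
\[
r_n(x,E)=\min\bigg\{1,\ \frac{\|T_n^E(x)\|+\|T_n^E(2^nx)\|}{\|T_{2n}^E(x)\|}\bigg\}.
\]
The matrices here have norm between \(1\) and \(C^n\), and their \(E\)-derivatives have norm at most \(C^n\). So \(r_n\) is Lipschitz in \(E\in I\) with constant \(C_1^n\), for some \(C_1\).

Decrease \(E_0\) so that Theorem~\ref{thm:ldt} applies with \(\delta=c_a/5\). Outside a set of measure \(Ce^{-cn}\), the two norms in the numerator then lie between \(e^{4c_aEn/5}\) and \(e^{6c_aEn/5}\), and the denominator is at least \(e^{8c_aEn/5}\). Therefore
\begin{equation}\label{eqn:fixed}
\E\big[\|T_n^E\|^{-1}\big]\le Ce^{-cn},\qquad \E[r_n(\cdot,E)]\le Ce^{-cn},\qquad E\in I,\ n\ge1 .
\end{equation}
The next lemma converts such bounds at fixed energy into bounds with respect to \(\nu_x\). The point is that, at an exponentially fine resolution, \(\nu_x\) is nearly determined by the first digits of \(x\).

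\begin{lemma}\label{lem:decouple}
There are \(c_1,C>0\) with the following property. Let \(m\ge2\), and let \(F:\T\times I\to[0,1]\) be \(\cF_{2m}\)-measurable in \(x\) and \(\Lambda\)-Lipschitz in \(E\). Then, for \(0<h\le|I|/2\),
\[
\E\int_IF(x,E)\,d\nu_x(E)\le2\pi\sup_{E\in I}\E[F(\cdot,E)]+\Lambda h+Ch^{-3}e^{-c_1m}.
\]
\end{lemma}

\begin{proof}
Write \(\omega=E+ih\) and \(G=(H(x)-\omega)^{-1}\). Every \(s\in I\) is an endpoint of a subinterval of \(I\) of length \(h\). On that subinterval, \(F(x,E)\ge F(x,s)-\Lambda h\) and \(h/((s-E)^2+h^2)\ge1/(2h)\). Hence
\[
F(x,s)\le\Lambda h+2\int_IF(x,E)\frac{h\,dE}{(s-E)^2+h^2}.
\]
Integration against \(d\nu_x(s)\) gives
\begin{equation}\label{eqn:poisson}
\int_IF\,d\nu_x\le\Lambda h+2\int_IF(x,E)\,\im G(0,0)\,dE .
\end{equation}

\medskip
\noindent\(\bullet\) {\bf Passing to a finite box.}
Let \(G_m=(H_m(x)-\omega)^{-1}\) and \(\cD_J(\cdot)=\det(H_J-\cdot)\), with \(\cD_\emptyset=1\). Expanding the determinants along their last rows shows by induction that
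\[
a_0\cdots a_{m-1}\,T_m^E=
\begin{pmatrix}\cD_{[0,m-1]}(E)&-a_0^2\,\cD_{[1,m-1]}(E)\\ \cD_{[0,m-2]}(E)&-a_0^2\,\cD_{[1,m-2]}(E)\end{pmatrix}.
\]
Each \(\cD_J\) has only real zeros, so \(|\cD_J(E)|\le|\cD_J(\omega)|\). If \(J'\) is \(J\) with one endpoint removed, then \(\cD_{J'}(\omega)/\cD_J(\omega)\) is a diagonal entry of \((H_J-\omega)^{-1}\), and so has modulus at most \(1/h\). Thus all four entries above are bounded by \(Ch^{-2}|\cD_{[0,m-1]}(\omega)|\). By Cramer's rule,
\[
|G_m(0,m-1)|=\frac{a_1\cdots a_{m-1}}{|\cD_{[0,m-1]}(\omega)|}\le\frac{C}{h^2\|T_m^E\|}.
\]
The resolvent identity now gives
\begin{equation}\label{eqn:box}
|G(0,0)-G_m(0,0)|=a_m|G_m(0,m-1)|\,|G(m,0)|\le Ch^{-3}\|T_m^E\|^{-1}.
\end{equation}

\medskip
\noindent\(\bullet\) {\bf Freezing the first digits.}
Regard \(x\) as a point of \([0,1)\), and put \(\widetilde x=2^{-2m}\lfloor2^{2m}x\rfloor\) and \(\widetilde G_m=(H_m(\widetilde x)-\omega)^{-1}\). Since \(H_m\) involves only \(a_0,\dots,a_m\), we have \(\|H_m(x)-H_m(\widetilde x)\|\le C2^{-\alpha m}\). Hence \(\|G_m-\widetilde G_m\|\le Ch^{-2}2^{-\alpha m}\). With \eqref{eqn:box} and \eqref{eqn:fixed}, this yields
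\[
\E\big|G(0,0)-\widetilde G_m(0,0)\big|\le Ch^{-3}e^{-c_1m},\qquad E\in I .
\]
So we may replace \(G\) by \(\widetilde G_m\) in the expectation of \eqref{eqn:poisson}, at the cost of the last term in the lemma. Now \(\widetilde x\) depends only on the first \(2m\) binary digits of \(x\), and is therefore independent of \(\cF_{2m}\). Moreover, \(\im\widetilde G_m(0,0)\) is nonnegative and has integral \(\pi\) over \(E\in\R\). Consequently,
\[
\E\int_IF\,\im\widetilde G_m(0,0)\,dE=\int_I\E[F]\;\E\big[\im\widetilde G_m(0,0)\big]\,dE\le\pi\sup_{E\in I}\E[F(\cdot,E)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AL}]
It suffices to prove \eqref{eqn:corr} for large \(k\). Set
\[
m=\lfloor k/4\rfloor,\qquad h=e^{-c_1m/6},\qquad n=\lfloor\beta k\rfloor,
\]
where \(\beta\in(0,1/2)\) is fixed so small that \(C_1^nh\le h^{1/2}\) for large \(k\). The function \(F(x,E)=r_n(2^{k-n}x,E)\) is \(\cF_{2m}\)-measurable, since \(k-n\ge2m\). Lemma~\ref{lem:decouple} and \eqref{eqn:fixed} give
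\[
\E\int_IF\,d\nu_x\le Ce^{-cn}+h^{1/2}+Ce^{-c_1m/2}\le Ce^{-c'k}.
\]
The vectors \(U_j=(a_jp_j,p_{j-1})\) have norm at most \(C\) in \(L^2(\nu_x)\). Lemma~\ref{lem:three}, with \(A=T_n^E(2^{k-n}x)\), \(B=T_n^E(2^kx)\) and \(U=U_k\), shows that
\[
|U_k|\le F\cdot\big(|U_{k-n}|+|U_k|+|U_{k+n}|\big).
\]
The middle term accounts for the case \(F=1\). By the Cauchy--Schwarz inequality and \(F^2\le F\),
\[
\E\int_I|p_k|\,d\nu_x\le C\Big(\E\int_IF\,d\nu_x\Big)^{1/2}\le Ce^{-c'k/2}.
\]
This is \eqref{eqn:corr}. It implies \eqref{eqn:dyn}, because \(\langle\delta_k,e^{-itH}\chi_I(H)\delta_0\rangle=\int_Ie^{-itE}p_k\,d\nu_x\).

By \eqref{eqn:corr}, for a.e.\ \(x\) we have \(\sum_ke^{ck/2}|p_k(E)|<\infty\) for \(\nu_x\)-a.e.\ \(E\in I\). Each such \(E\) is an eigenvalue, and there are only countably many eigenvalues. Thus \(\nu_x\) is pure point on \(I\), and so is \(H(x)\), since \(\delta_0\) is cyclic. Conversely, every eigenvalue in \(I\) is an atom of \(\nu_x\), so its eigenfunction \((p_k(E))_{k\ge0}\) decays exponentially.

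Finally, exhaust \((0,E_0]\) by countably many intervals \(I\). The remaining point \(0\) is not an eigenvalue, because \(\langle u,Hu\rangle=\sum_{n\ge0}a_n|u_n-u_{n-1}|^2\) with \(u_{-1}=0\) vanishes only for \(u=0\).
\end{proof}

\end{document}
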